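\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sg}{\overline{\nabla}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title{On stochastic perturbations of generic Hamiltonian systems with many degrees of freedom. Averaging without ergodicity.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the slow motion of a Hamiltonian system with $n\ge2$ degrees of freedom perturbed by a small drift and a small noise. This motion is known to be a diffusion on the graph of the Hamiltonian when the flow is ergodic on the components of energy levels, a hypothesis that fails in the presence of KAM tori. We prove, with no ergodicity assumption, that the averaging principle on the graph holds for a generic Hamiltonian of class $C^2$. For a generic Hamiltonian of class $C^\infty$ and $n\ge3$, we prove that KAM tori carry no slow variable other than the energy. Consequently, under vanishing generic perturbations of a non-degenerate integrable system, the diffusion of the $n$ actions collapses to the diffusion of the energy on the graph, provided the noise tends to zero first. For $n=2$ this collapse does not occur.
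\end{abstract}

\section{Slow motion of a perturbed Hamiltonian system}

Let $(M,\Omega)$ be a closed connected symplectic manifold of dimension $2n$, $n\ge2$, and let $m$ be its normalized Liouville measure. Consider the system
\begin{equation}\label{ham}
\dot X_t=\sg H(X_t),\qquad \Omega(\sg H,\cdot)=dH,
\end{equation}
and add to it a drift of order $\epsilon$ and a white noise of order $\sqrt\epsilon$. In the time scale $1/\epsilon$, the perturbed system is the diffusion $X^\epsilon_t$ with the generator
\begin{equation}\label{gen}
\frac1\epsilon D_H+L,\qquad D_Hu=du(\sg H),\qquad Lu=\frac12\dv(a\,du)+du(\beta).
\end{equation}
Here $a$ is a smooth positive definite diffusion tensor, $\beta$ is a smooth vector field, and the divergence is taken with respect to $m$. We want to know which quantities remain slow as $\epsilon\downarrow0$, and how they evolve.

Freidlin \cite{F} proposes to regard the slow component of such a process as a motion on the cone of invariant measures of the non-perturbed system. For one degree of freedom, this motion is a diffusion on the graph whose points are the connected components of the level sets of $H$ (\cite{FW}, Ch.~8). The metastable distributions in Section 2 of \cite{F} are computed from this diffusion.

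For $n\ge2$, the limit has been identified mainly in two situations. If the flow is ergodic on the components of energy levels, or is made so by an additional noise that preserves $H$, the limit is again a diffusion on the graph \cite{FWe,BR}. If the system is integrable, the limit is an $n$-dimensional diffusion of the actions (\cite{FW}, Ch.~9). But a generic smooth Hamiltonian is neither ergodic nor integrable \cite{MM}. Its invariant tori fill a set of positive volume, and each of them carries its own extreme invariant measure. One might therefore expect the limit to have more slow variables than the energy. We show that typically the noise does not distinguish between these measures.

First, for a residual set of $H\in C^2(M)$, the averaging principle on the graph holds for all $a$ and $\beta$ (Theorem \ref{C2}). This is the regularity assumed in \cite{F}, where the vector field is of class $C^1$. As far as we know, generic ergodicity is open in this class. Generic transitivity is known \cite{BFRV}, but it excludes only continuous first integrals, which is not enough for averaging.

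Second, for $n\ge3$ and a residual set of $H\in C^\infty(M)$, the KAM tori carry no slow variable besides the energy (Theorem \ref{KAM}). It follows that the averaging principle for integrable systems is unstable. If a generic $H$ is close to a non-degenerate integrable one and $\epsilon$ is small enough, the slow motion is close to the diffusion on the graph, although invariant tori fill almost all of $M$. For $n=2$ this is false (Theorem \ref{near}).

The role of first integrals from the Sobolev space $W^{1,2}$ in problems with a large drift was found in \cite{BHN,CKRZ}, and Dirichlet forms were applied to averaging in \cite{BR}. Lemma \ref{conv} below is a version of these ideas. Our contribution is the description of such first integrals for generic Hamiltonians. In class $C^2$ we use random perturbations of the linearized flow, an idea that appears in a different form in \cite{Bo}, and a monotonicity argument of Sturm type. In class $C^\infty$ we use the homoclinic mechanism of Arnold \cite{A}, with flat perturbations as in \cite{Do} and the scattering map of \cite{DLS}. That noise can cause transport along resonances was observed in the physics literature \cite{T}.

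In the next Section, we reduce the problem to first integrals. Sections 3 and 4 treat the classes $C^2$ and $C^\infty$. Nearly integrable systems and metastability are considered in Section 5.

\section{First integrals and diffusion on the graph}

Let $W=W^{1,2}(M)$, and let $\langle\cdot,\cdot\rangle$ be the scalar product in $L^2(m)$. For $H\in C^2(M)$, put
\[
\cI(H)=\{f\in W: D_Hf=0\},\qquad \cR(H)=\{f\in W: df\wedge dH=0\},
\]
where the equalities hold almost everywhere. By a first integral we always mean an element of $\cI(H)$. Such a function is invariant under the flow \eqref{ham}. Define
\[
\cE(u,v)=\int_M\Big(\frac12a(du,dv)-du(\beta)\,v\Big)dm .
\]
If $\cV$ is a closed subspace of $W$, the restriction of $\cE$ to $\cV$ is a closed sectorial form. It defines a semigroup $P^\cV_t$ on the closure $\overline\cV$ of $\cV$ in $L^2$.

We call $H$ \emph{simple} if it is a Morse function with distinct critical values. Simple functions form an open dense set in $C^2(M)$ and in $C^\infty(M)$. For a simple $H$, let $\Gamma$ be the graph of components of the level sets, and let ${\bf Y}:M\to\Gamma$ be the projection. We use the energy $z$ as a coordinate on the edges. Denote by $T_i(z)$, $A_i(z)$, $B_i(z)$ the densities, on the $i$-th edge, of the images under ${\bf Y}$ of the measures $m$, $a(dH,dH)m$, $dH(\beta)m$.

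The preimage of an open edge is the product of an interval and a connected manifold. Hence $\cR(H)\subset\cI(H)$ consists of the functions $\varphi\circ{\bf Y}$ of finite $W$-norm. Here $\varphi$ must be continuous at the interior vertices, because the traces from the two sides of a critical level agree. For $f=\varphi\circ{\bf Y}$ and $g=\psi\circ{\bf Y}$,
\begin{equation}\label{form}
\langle f,g\rangle=\sum_i\int T_i\varphi\psi\,dz,\qquad
\cE(f,g)=\sum_i\int\Big(\frac12A_i\varphi'\psi'-B_i\varphi'\psi\Big)dz .
\end{equation}
Thus $P_t^{\cR(H)}$ is the semigroup of the usual diffusion $Y_t$ on $\Gamma$. It is governed by $T_i^{-1}\big(\frac12(A_i\varphi')'+B_i\varphi'\big)$ on the edges, with the gluing conditions $\sum\pm A_i\varphi'=0$ at the interior vertices.

Let $X^j_t$ be the process \eqref{gen} with a Hamiltonian $H_j$ and a parameter $\epsilon_j$. We say that \emph{the averaging principle on $\Gamma$ holds} for these processes if, for every absolutely continuous initial distribution and every $T>0$:
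\begin{itemize}
\item[(A1)] ${\bf Y}(X^j_t)$ converges weakly to $Y_t$ in $C([0,T],\Gamma)$;
\item[(A2)] $\int_0^T(g-\hat g)(X^j_t)\,dt\to0$ in probability for every bounded measurable $g$, where $\hat g$ is the conditional expectation of $g$ given ${\bf Y}$ with respect to $m$.
\end{itemize}
Property (A2) says that the fast motion is microcanonical.

\begin{lem}\label{conv}
Let $H_j\to H$ in $C^2$, and let $\cV$ be $\cI(H)$ or $\cR(H)$. Assume that
\begin{itemize}
\item[(i)] every weak limit point in $W$ of a sequence $f_j\in\cI(H_j)$ belongs to $\cV$;
\item[(ii)] every $v\in\cV$ is the limit in $W$ of a sequence $v_j\in\cI(H_j)$.
\end{itemize}
Then there are $\epsilon^0_j>0$ such that the following holds whenever $0<\epsilon_j\le\epsilon_j^0$. For an initial density $\pi$, times $t_1<\dots<t_k$ and bounded $g_1,\dots,g_k\in\overline\cV$,
\begin{equation}\label{fdd}
E\prod_l g_l(X^j_{t_l})\to\big\langle\pi,P^\cV_{t_1}\big(g_1P^\cV_{t_2-t_1}(g_2\cdots)\big)\big\rangle .
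\end{equation}
For bounded $g\perp\overline\cV$, we have $\int_0^Tg(X^j_t)dt\to0$ in probability. If $\cV=\cI(H)$, any sequence $\epsilon_j\to0$ will do.
\end{lem}

\begin{proof}
Fix $\lambda>0$ such that $\lambda\langle u,u\rangle+\cE(u,u)\ge c\|u\|_W^2$. Let $R^j_\lambda$ be the resolvent of $X^j$. The function $u_j=R^j_\lambda g$ satisfies
\begin{equation}\label{res}
\lambda\langle u_j,v\rangle+\cE(u_j,v)+\epsilon_j^{-1}\langle u_j,D_{H_j}v\rangle=\langle g,v\rangle,\qquad v\in W .
\end{equation}
Since $D_{H_j}$ is antisymmetric, the choice $v=u_j$ gives $\|u_j\|_W\le C\|g\|_{L^2}$. Let $u$ be a weak limit point of $u_j$. Multiplying \eqref{res} by $\epsilon_j$, we get $u\in\cI(H)$. Taking $v=v_j$ from (ii), we get
\[
\lambda\langle u,v\rangle+\cE(u,v)=\langle g,v\rangle,\qquad v\in\cV.
\]
If $u\in\cV$, this equation determines $u$; denote its solution by $R^\cV_\lambda g$. By Rellich's theorem, $R^j_\lambda g\to R^\cV_\lambda g$ in $L^2$ in the case $\cV=\cI(H)$.

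In the other case, apply what has just been proved to each fixed $H_j$. Choose $\epsilon_j^0\le1/j$ so that $R^j_\lambda g$ is within $1/j$ of $R_\lambda^{\cI(H_j)}g$ for the first $j$ elements $g$ of a dense sequence in $L^2$. Then $u\in\cV$ by (i), and again $R^j_\lambda g\to R^\cV_\lambda g$ for all $g$.

By the Trotter--Kato theorem (\cite{EK}, Theorem 1.6.1), the semigroups of $X^j$ converge to $P^\cV_t$ on $\overline\cV$. The space $\cV$ is closed under truncation and under multiplication of bounded elements, so the bounded elements of $\overline\cV$ form an algebra. This gives \eqref{fdd} by induction for bounded $\pi$, and by approximation for all $\pi$.

If $g\perp\overline\cV$, then $R^j_\lambda g\to0$. Therefore
\[
E_x\Big(\int_0^\infty e^{-\lambda t}g(X^j_t)dt\Big)^2=2R^j_{2\lambda}(gR^j_\lambda g)(x)\to0\quad\text{in }L^2(m).
\]
For bounded $\pi$, the density of $X^j_T$ is bounded in $L^2$ uniformly in $j$. By the Markov property, $\int_0^Te^{-\lambda t}g(X_t^j)dt\to0$ in mean square for each $T$. Integration by parts removes the exponential factor.
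\end{proof}

Taking $H_j=H$, we see that the limiting slow motion exists for every Hamiltonian, and that its coordinates are the elements of $\cI(H)$.

\begin{cor}\label{crit}
If $H$ is simple and $\cI(H)=\cR(H)$, the averaging principle on $\Gamma$ holds for $X^\epsilon_t$ as $\epsilon\downarrow0$.
\end{cor}

\begin{proof}
Only tightness remains to be checked. The functions $\varphi$ that are smooth on the edges and constant near the vertices are dense in $C(\Gamma)$. For such $\varphi$, the function $\varphi\circ{\bf Y}$ is a first integral of class $C^2$. So $\varphi({\bf Y}(X^\epsilon_t))$ is an It\^o process whose coefficients are bounded uniformly in $\epsilon$.
\end{proof}

Let $r=2$ or $r=\infty$. We call $H$ \emph{stable in $C^r$} if, whenever $H_j\to H$ in $C^r$, every $f\in\cI(H)$ is the limit in $W$ of some $f_j\in\cI(H_j)$.

\begin{lem}\label{baire}
The Hamiltonians that are stable in $C^r$ form a residual subset of $C^r(M)$.
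\end{lem}

\begin{proof}
The unit ball $U(H)$ of $\cI(H)$ is compact in $L^2$. If $H_j\to H$ and $f_j\in U(H_j)$, then $f_j$ has a limit point in $U(H)$. Hence $H\mapsto\operatorname{dist}_{L^2}(g,U(H))$ is lower semicontinuous for each $g\in L^2$, and so it is continuous at a residual set of points. Intersect these sets over a countable dense set of $g$. If $H$ belongs to the intersection, $H_j\to H$, and $f\in\cI(H)$ has norm one, then there are $f_j\in U(H_j)$ converging to $f$ in $L^2$. They converge weakly in $W$, and strongly because $\|f_j\|_W\le\|f\|_W$.
\end{proof}

To exclude a first integral of a generic Hamiltonian, it is therefore enough to destroy it by one sequence of perturbations.

\section{Generic Hamiltonians of class $C^2$}

\begin{thm}\label{C2}
Let $n\ge2$. If $H$ is simple and stable in $C^2$, then $\cI(H)=\cR(H)$. Consequently, for a residual set of $H\in C^2(M)$, the averaging principle on the graph holds for all $a$ and $\beta$.
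\end{thm}

The vector field $v=\sg f$ of a first integral solves the linearized equation \eqref{ham}. We perturb this equation by small shears of random signs. Stability gives solutions close to $v$ for most sequences of signs. But the symplectic product of two such solutions changes by a large amount if one sequence dominates the other.

\begin{proof}
Let $f\in\cI(H)$ and $v=\sg f$. Suppose that $df\wedge dH\ne0$ on a set of positive measure.

\emph{Step 1: a flow box.} Take a regular point of $H$ all of whose neighborhoods meet that set in positive measure. Let $\Pi$ be a small smooth disc through this point, transversal to $\sg H$. Let $\cB$ be the flow box swept by $\Pi$ in the time interval $(-\delta,\delta)$, with $\delta$ small. Extend the coordinates of $\Pi$ to $\cB$ as constants along the trajectories. Their differentials span the annihilator of $\sg H$. So for one of them, $\varphi$, and some smooth $\zeta\ge0$ with compact support in $\cB$, we have $\int\zeta\,d\varphi(v)^2dm>0$.

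The same construction, with the same $\Pi$ and $\zeta$, applies to Hamiltonians that are $C^2$-close to $H$. It gives functions that are $C^1$-close to $\varphi$. Thus, for all of them,
\begin{equation}\label{c0}
\int\zeta\,d\varphi(v)^2dm\ge c_0>0,\qquad |d\varphi|\le C_0\ \text{ on }\operatorname{supp}\zeta .
\end{equation}
Let $0<\eta<1$. By stability, there is an open neighborhood $\cU$ of $H$ in which \eqref{c0} holds and every Hamiltonian has a first integral $f'$ with $\|\sg f'-v\|_{L^2}\le\eta$.

By Robinson's theorem \cite{R}, the closed trajectories of a generic smooth Hamiltonian lie on countably many two-dimensional cylinders. So we can fix a smooth $G\in\cU$ whose periodic points have measure zero. From now on, $\cB$ and $\varphi$ refer to $G$, and $x_t$ is the trajectory of $G$ starting at $x$. Fix $\kappa>0$ so small that $G+K\in\cU$ for every $K$ whose $C^2$-norm is at most $\kappa\,(1+\sup\|\zeta\,d\varphi\otimes d\varphi\|)$.

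Let $r\ge4$ be an even integer and $T=\delta r^2$. During $[0,T]$, a trajectory makes at most $r^2$ passages through $\cB$. For $b\in\{-1,1\}^{r^2}$, put $b(t)=b_l$ during the $l$-th passage. Consider the linear equation along $x_t$:
\begin{equation}\label{lin}
\dot V=D(\sg G)V+\kappa\,\zeta\,b(t)\,d\varphi(V)\,\sg\varphi .
\end{equation}
If $V$ and $V'$ solve it with the sequences $b$ and $b'$, then
\begin{equation}\label{wr}
\frac d{dt}\Omega(V,V')=\kappa\,\zeta\,\big(b(t)-b'(t)\big)\,d\varphi(V)\,d\varphi(V').
\end{equation}

\emph{Step 2: solutions close to $v$.} We claim that there is a random triple $(x,b,V)$ such that $x$ has distribution $m$, $b$ is uniform and independent of $x$, $V$ solves \eqref{lin}, and
\begin{equation}\label{close}
E|V(t)-v(x_t)|^2\le4\eta^2,\qquad0\le t\le T .
\end{equation}

Let $\gamma>0$ be small. Almost every trajectory is non-periodic and misses $\partial\Pi$. Hence there are finitely many smooth functions $0\le\chi_i\le1$ on $\Pi$ with small disjoint supports, and a compact set $M_0$ with $m(M_0)>1-\gamma$, having the following property. For $x\in M_0$ and $-2\delta\le t\le T+2\delta$, the trajectory $x_t$ misses $\partial\Pi$ and crosses $\Pi$ only at interior points of the sets $\{\chi_i=1\}$, with a different index $i$ each time. Extend $\chi_i$ to $\cB$ along the trajectories.

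Let $F$ be a smooth $1$-periodic function such that $|F''|\le1$, and $F''=\pm1$ outside two transition intervals of length $\gamma$ in each period. For independent symmetric signs $\sigma=(\sigma_i)$, independent of $x$, put
\[
K_\sigma=\kappa N^{-2}\zeta\,F(N\varphi)\sum_i\sigma_i\chi_i .
\]
As $N\to\infty$, we have $dK_\sigma=O(1/N)$, and the second differential of $K_\sigma$ is
\[
\kappa\,\zeta\,F''(N\varphi)\sum_i\sigma_i\chi_i\;d\varphi\otimes d\varphi+O(1/N).
\]
So $G+K_\sigma\in\cU$ for large $N$. Let $f_\sigma$ be a first integral of $G+K_\sigma$ with $\|\sg f_\sigma-v\|_{L^2}\le\eta$. Let $x^\sigma_t$ be the trajectory of this Hamiltonian starting at $x$, and let $V^\sigma(t)$ be the solution of its variational equation with $V^\sigma(0)=\sg f_\sigma(x)$. The flow is symplectic and preserves $f_\sigma$, so $V^\sigma(t)=\sg f_\sigma(x_t^\sigma)$ almost surely. Hence
\[
E|V^\sigma(t)-v(x^\sigma_t)|^2\le\eta^2 .
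\]
To compare vectors at nearby points, embed $M$ in a Euclidean space. The distance between $x_t^\sigma$ and $x_t$ is $O(1/N)$, and both flows preserve $m$. Approximating $v$ by continuous fields, we see that $v(x_t^\sigma)-v(x_t)\to0$ in mean square, uniformly in $t\le T$.

Since $d\varphi(\sg G)=d\varphi(\sg\varphi)=0$, the derivative of $\varphi(x^\sigma_t)$ is $O(N^{-2})$. So the phase $N\varphi(x_t^\sigma)$ is constant up to $O(1/N)$ during each passage. For $x\in M_0$, let $i_l$ be the index of the $l$-th passage, and put
\[
b_l=\sigma_{i_l}\operatorname{sgn}F''\big(N\varphi(x^\sigma_t)\big),\qquad\operatorname{sgn}0=1,
\]
where $t\ge0$ is the first moment of this passage. For large $N$ and given $x$, the second factor depends only on $\sigma_{i_1},\dots,\sigma_{i_{l-1}}$. The indices $i_l$ are distinct, so the $b_l$ are independent symmetric signs given $x$. For unused $l$, and for $x\notin M_0$, let the $b_l$ be auxiliary independent signs.

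Call an outcome good if $x\in M_0$ and no phase comes within $\gamma$ of a transition interval. The part of $\cB$ where $N\varphi$ is within $2\gamma$ of these intervals has measure $O(\gamma)$. The flow preserves $m$, and a complete passage lasts about $2\delta$. So the probability of a bad outcome is at most $C(G,T)\gamma$ for large $N$.

For good outcomes, the coefficients of the variational equation for $V^\sigma$ differ from those of \eqref{lin} by $O(1/N)$. Let $V$ solve \eqref{lin}, with $V(0)=V^\sigma(0)$ for good outcomes and $V(0)=0$ for bad ones. Since $v\in L^2$, we obtain \eqref{close} by choosing first $\gamma$ small and then $N$ large.

\emph{Step 3: an ordered pair of sequences.} Put the $r^2$ indices in a uniformly random order. Let $\nu$ be independent of this order and uniform on $\{r^2/2,\dots,r^2/2+r-1\}$. Let $b'$ have plus signs exactly at the first $\nu$ indices, and $b$ exactly at the first $\nu+r$. By Stirling's formula, the laws of $b$ and $b'$ have densities bounded by an absolute constant with respect to the uniform law. If $\Delta$ is the set where $b\neq b'$, then for every $l$
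\[
P\{l\in\Delta\}=\frac1r,\qquad P\{l\in\Delta\mid b\}\le\frac4r,\qquad P\{l\in\Delta\mid b'\}\le\frac4r .
\]
Take $x$ with distribution $m$, independent of $(b,b')$. Given $(x,b,b')$, sample $V$ and $V'$ from the conditional distributions of Step 2 given $(x,b)$ and $(x,b')$, respectively.

Let $\xi_t$ be the indicator of the event that $x_t\in\cB$ and the number of the current passage belongs to $\Delta$. This number depends only on $x$. So \eqref{c0} and \eqref{close} give
\[
E\,\xi_t\,\zeta\,d\varphi(v(x_t))^2\ge\frac{c_0}r,\qquad
E\,\xi_t|v(x_t)|^2\le\frac{\|v\|_{L^2}^2}r,\qquad
E\,\xi_t|V(t)-v(x_t)|^2\le\frac{C\eta^2}r,
\]
and the last estimate also holds for $V'$. Since $b(t)-b'(t)=2\xi_t$ during the passages, \eqref{wr} and the Cauchy--Schwarz inequality yield
\[
E\,\Omega(V,V')\Big|_{t=0}^{t=T}\ge\frac{2\kappa T}r(c_0-C_1\eta)=2\kappa\delta r\,(c_0-C_1\eta).
\]
The constant $C_1$ depends only on $v$, $\zeta$, $C_0$ and the metric, so we may assume that $\eta<c_0/C_1$. The left-hand side is at most $C(\|v\|_{L^2}+1)^2$ by \eqref{close}. Letting $r\to\infty$, we get a contradiction.

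Thus $\cI(H)=\cR(H)$. The second statement follows from Lemma \ref{baire} and Corollary \ref{crit}.
\end{proof}

\section{Smooth Hamiltonians. KAM tori and resonances}

The perturbations of Section 3 are not small in $C^\infty$. In this topology invariant tori persist, and a different mechanism is needed.

A \emph{chart} is a smooth symplectic embedding $\Phi:\TT^n\times D\to M$, with $D\subset\RR^n$ open, together with an isoenergetically non-degenerate function $h\in C^\infty(D)$. The latter means that $\omega=\nabla h\ne0$ and that the quadratic form $h''$ is non-degenerate on $\omega^\perp$. For $H\in C^\infty(M)$ and a chart, put
\[
C=\{I\in D: H\circ\Phi=h(I)\text{ on }\TT^n\times\{I\}\}.
\]
The \emph{KAM set} $\cK(H)$ is the essential union of the sets $\Phi(\TT^n\times C)$ over all charts. Up to measure zero, it is a countable union of such sets. We recall in Section 5 why it contains the usual Cantor families of tori. Let $\mathcal P(H)$ be the set of points at which exactly two Lyapunov exponents of the flow on $M$ vanish.

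\begin{thm}\label{KAM}
Let $n\ge3$, and let $H$ be stable in $C^\infty$. Then every $f\in\cI(H)$ satisfies $df\wedge dH=0$ almost everywhere on $\cK(H)\cup\mathcal P(H)$. In particular, if $H$ is simple and this set has full measure, the averaging principle on the graph holds.
\end{thm}

The trajectories that drift along a resonance may fill a very small volume. But they can be made to fill an open piece of a hypersurface, and a function from $W$ has a trace on a hypersurface. The next lemma exploits this. We write $\bar f(I)$ for the mean of $f$ over the torus $\TT^n\times\{I\}$.

\begin{lem}\label{one}
Let $h$ be smooth on a ball $D$, and let $k\in\ZZ^n$ be a primitive vector with $k\cdot h''k\ne0$ on $D$. Put $R=\{I\in D:k\cdot\omega(I)=0\}$. Assume that, at almost every point of $R$, the only integer vectors orthogonal to $\omega$ are the multiples of $k$. Let $\sigma$ be a smooth positive measure on $R$, let $Z$ be a smooth compactly supported vector field on $R$ with $Zh=0$, and let $\cN\subset D$ be an open neighborhood of its support.

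Then for any $l$ and $\eta>0$ there is $P\in C_c^\infty(\TT^n\times\cN)$ with $\|P\|_{C^l}\le\eta$ such that every first integral $f$ of $h+P$ in $\TT^n\times\cN$ satisfies
\[
\Big|\int_R\bar f\,\dv_\sigma Z\,d\sigma\Big|\le\eta\,\|f\|_{W^{1,2}(\TT^n\times\cN)} .
\]
\end{lem}

\begin{proof}
After a unimodular change of variables, the angles are $(x,\theta)\in\TT\times\TT^{n-1}$, the actions are $(p,J)$, and $R=\{\partial_ph=0\}$. Changing the sign of $h$ if necessary, we assume that $\partial_p^2h>0$. Then $R$ is a graph over the variables $J$, and near $R$
\[
h=\bar h(J)+q^2,
\]
where $q(p,J)$ is smooth, $\partial_pq>0$ and $R=\{q=0\}$. The vector $\nu=\nabla\bar h$ has rationally independent components for almost every $J$, and $Z\cdot\nu=0$. Multiplying $Z$ by the density of $\sigma$, we may assume that $d\sigma=dJ$. Choose $Q=\{|q|<q_0,\ J\in B\}$ with compact closure in $\cN$, where the open set $B$ contains the support of $Z$.

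\emph{Step 1: the perturbation.} We use three small parameters, chosen in the order $\alpha,\mu,\kappa$. Let $0\le w\le1$ be a smooth function on $\TT=\RR/\ZZ$ with $w=1$ for $|x|\le\alpha$ and $w=0$ for $|x|\ge2\alpha$. Let $\chi\in C_c^\infty(\cN)$ be equal to one on $Q$. Put
\[
H_1=h-\mu^2\chi(p,J)\,w(x)^2 .
\]
Let $\ell:\TT^{n-1}\to\RR^{n-1}$ be a smooth map with $\ell(\vartheta)=\vartheta$ near zero. Let $\chi_1$ be smooth, supported in $(\mu/2,2\mu)$, and equal to one near $\mu$. For $|x|<\alpha$, define
\[
K=-\chi_1(q)\,Z(J)\cdot\ell(\vartheta),\qquad\vartheta=\theta-x\,\frac{\partial_Jh}{\partial_ph}.
\]
On $\{|x|<\alpha\}\times\TT^{n-1}\times Q$ we have $H_1=h-\mu^2$, so the actions and $\vartheta$ are conserved there. Hence $K$ commutes with $H_1$.

Let $\zeta(x)$ be smooth, equal to $0$ for $x\le-\alpha/2$ and to $1$ for $x\ge-\alpha/4$. Let $S$ and $\Psi$ be the time-$\kappa$ maps of the Hamiltonians $K$ and $\zeta K$. For small $\kappa$, the map $\Psi$ is the identity for $x\le-\alpha/2$, and it coincides with $S$ for $-\alpha/8\le x\le\alpha/2$. Since $S$ preserves $H_1$, the formula
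\[
H_2=H_1\circ\Psi\quad\text{for }-\alpha/2\le x\le\alpha/4,\qquad H_2=H_1\quad\text{elsewhere}
\]
defines a smooth function. Put $P=H_2-h$. For fixed $\alpha$, its $C^l$-norm is as small as we wish if first $\mu$ and then $\kappa$ is small.

Let $f$ be a first integral of $H_2$. We cut the circle of the variable $x$ and define a function $\tilde f$ on the strip $0<x<1+\alpha/8$ by
\[
\tilde f=f\quad\text{for }0<x<1-\frac\alpha2,\qquad
\tilde f(x,\cdot)=(f\circ\Psi^{-1})(x-1,\cdot)\quad\text{for }1-\frac{3\alpha}4<x<1+\frac\alpha8 .
\]
The two definitions agree on the overlap, and $\tilde f$ is a first integral of $H_1$ of class $W^{1,2}$ on the strip. Near $x=\alpha/16$,
\begin{equation}\label{match}
\tilde f(x+1,\cdot)=(\tilde f\circ S^{-1})(x,\cdot).
\end{equation}

\emph{Step 2: the trace on the separatrix.} For $0\le e<\mu^2$, consider in the strip the hypersurface
\[
\Sigma_e=\big\{q=(e+\mu^2w(x)^2)^{1/2},\ J\in B\big\},
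\]
with coordinates $(x,\theta,J)$. It is invariant under the flow of $H_1$. If $e>0$, then $\dot x>0$ on $\Sigma_e$, the variable $J$ is conserved, and the flow maps the $\theta$-tori to one another by translations. So, for almost every $(e,J)$, the mean and the variance in $\theta$ of $\tilde f|_{\Sigma_e}$ do not depend on $x$.

The $q$-coordinates of $\Sigma_e$ and $\Sigma_0$ differ by at most $\sqrt e$, and $\partial_q\tilde f\in L^2$. Hence the traces on $\Sigma_e$ converge in $L^2(dx\,d\theta\,dJ)$ to the trace on $\Sigma_0$. The mean and the variance in $\theta$ of the latter therefore do not depend on $x$ either.

For $2\alpha<x<1-2\alpha$, the flow on $\Sigma_0$ fixes $x$ and $J$ and moves $\theta$ with the velocity $\nu(J)$. The trace is invariant under this flow, which is ergodic for almost every $J$. So the variance vanishes for these $x$, and hence for all $x$. Thus the trace of $\tilde f$ on the whole of $\Sigma_0$ is a function $u(J)$.

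\emph{Step 3: the shift along the resonance.} Consider the open part of $\Sigma_0$ where $x$ is close to $\alpha/16$ and $\vartheta$ is close to zero. It projects onto $B$. Near this part, $K=-Z(J)\cdot\vartheta$, so the flow of $K$ satisfies $\dot J=Z(J)$. This flow preserves $H_1$, and it preserves $\bar h(J)$ because $Z\cdot\nu=0$. Therefore it is tangent to $\Sigma_0$ there. Taking traces in \eqref{match}, we find for small $\kappa$ that
\[
u=u\circ e^{-\kappa Z}\quad\text{almost everywhere in }B,
\]
where $e^{tZ}$ is the flow of $Z$. Consequently $\int u\,(\det De^{\kappa Z}-1)\,dJ=0$, which gives
\[
\Big|\int u\,\dv Z\,dJ\Big|\le C\kappa\|u\|_{L^2}.
\]
For $2\alpha<x<1-2\alpha$, the function $u$ is the trace of $f$ itself on $\TT^n\times R$. By the trace inequality,
\[
\|u\|_{L^2(B)}\le C\|f\|_{W^{1,2}},\qquad\|u-\bar f|_R\|_{L^2(B)}\le C\sqrt\alpha\,\|f\|_{W^{1,2}},
\]
with $C$ independent of $\alpha,\mu,\kappa$. The lemma follows.
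\end{proof}

\begin{proof}[Proof of Theorem \ref{KAM}]
The vector field $\sg f$ is invariant under the flow. By Poincar\'e recurrence in both time directions, it lies almost everywhere in the Oseledets space of the exponent zero. On $\mathcal P(H)$, this space is a symplectic plane containing $\sg H$. Since $\Omega(\sg f,\sg H)=0$, we get $df\wedge dH=0$ there.

To treat $\cK(H)$, fix a chart and omit $\Phi$ from the notation. It is enough to work in a small ball $D$ around an arbitrary point $I_0$. We may assume that $\omega_1\ne0$ in $D$. By non-degeneracy, $h$ and $\rho=(\omega_2,\dots,\omega_n)/\omega_1$ are coordinates in $D$. In particular, almost every $\omega(I)$ is non-resonant.

For $k'\in\ZZ^{n-1}$, put $s=k'\cdot\rho$. The map $k'\mapsto(-s(I_0),k')$ extends to a linear isomorphism of $\RR^{n-1}$ onto $\omega(I_0)^\perp$. Since $n\ge3$, there are two linearly independent integer vectors $k'$ on whose images the form $h''(I_0)$ does not vanish. Fix one of them. If $D$ is small enough, every level $\{s=s_0\}$ with rational $s_0$ is a resonance satisfying the assumptions of Lemma \ref{one}, with $k$ proportional to $(-s_0,k')$. Indeed, any other integer relation defines a different hyperplane in the variables $\rho$, and so holds on a null subset of this level.

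\emph{Step 1: many resonances.} Let $D'\subset D$ be open, and let $Z$ be a smooth vector field with compact support in $D'$ such that $Zh=Zs=0$. We claim that for any $l$ and $\eta$ there is $P\in C_c^\infty(\TT^n\times D')$ with $\|P\|_{C^l}\le\eta$ such that all first integrals $g$ of $h+P$ in $\TT^n\times D'$ satisfy
\begin{equation}\label{many}
\Big|\int Z\bar g\,dI\Big|\le\eta\|g\|_{W^{1,2}} .
\end{equation}
Write $dI=d\sigma_s\,ds$, where $\sigma_s$ is a measure on the level of $s$. The integral in \eqref{many} equals $-\int\Lambda(s)ds$, where $\Lambda(s)=\int\bar g\,\dv_{\sigma_s}Z\,d\sigma_s$. We have $\|\Lambda'\|_{L^1}\le C(Z)\|g\|_{W^{1,2}}$. So $\int\Lambda\,ds$ differs from $N^{-1}\sum_i\Lambda(i/N)$ by at most $C(Z)N^{-1}\|g\|_{W^{1,2}}$. Fix a large $N$, apply Lemma \ref{one} to the finitely many levels $s=i/N$ in disjoint neighborhoods, and add the perturbations. This proves the claim.

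\emph{Step 2: passage to the Cantor set.} A smooth function that vanishes on a set has zero Taylor series at each density point of that set. Let $C'$ be a compact set of density points of $C$ in $D$. Then $H-h$ vanishes to infinite order on $\TT^n\times C'$.

Let $D_j$ be the $1/j$-neighborhood of $C'$. Choose $\chi_j(I)$ equal to one on $D_j$, supported in the $2/j$-neighborhood, and with derivatives of order $l$ bounded by $C_lj^l$. The Hamiltonians $H-\chi_j(H-h)$ converge to $H$ in $C^\infty$, and they coincide with $h$ on $\TT^n\times D_j$.

Let $Z$ be a smooth vector field near $C'$ with $Zh=Zs=0$. Choose $\psi_j\in C_c^\infty(D_j)$ with $0\le\psi_j\le1$ and $\psi_j=1$ on $C'$. Apply Step 1 to $D_j$ and $\psi_jZ$, with $l=j$ and $\eta=1/j$, to get a perturbation $P_j$. Then
\[
H_j=H-\chi_j(H-h)+P_j\to H\quad\text{in }C^\infty .
\]
By stability, there are $f_j\in\cI(H_j)$ converging to $f$ in $W$. By \eqref{many}, $\int\psi_jZ\bar f_j\,dI\to0$. Since $\psi_j$ tends to the indicator of $C'$ in $L^2$, we obtain $\int_{C'}Z\bar f\,dI=0$. The set $C'$ is arbitrary, so $Z\bar f=0$ almost everywhere on $C$.

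The two choices of $k'$ give two different hyperplanes $\ker dh\cap\ker ds$ in the $(n-1)$-dimensional space $\ker dh$. They span $\ker dh$. Hence $d\bar f\wedge dh=0$ almost everywhere on $C$.

Finally, over the density points of $C$ we have $dH=dh$, and the flow is linear with the frequency $\omega(I)$. So $f=\bar f$ almost everywhere on $\TT^n\times C$. The differentials of two Sobolev functions agree almost everywhere on the set where the functions agree. Thus $df\wedge dH=0$ almost everywhere on $\TT^n\times C$. The last statement of the theorem follows from Corollary \ref{crit}.
\end{proof}

\section{Nearly integrable systems. Metastability}

We call $H_0\in C^\infty(M)$ \emph{non-degenerate integrable} if almost every point of $M$ lies in a chart in which $H_0=h(I)$, where $h$ is real analytic and $\det h''\ne0$. For example, let $M$ be the product of $n$ unit spheres with height functions $z_i$, and let $H_0=\sum(\lambda_iz_i+z_i^2)$ with $\lambda_i>2$. This Hamiltonian is also simple for generic $\lambda_i$.

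We use P\"oschel's form of the KAM theorem \cite{P}. Let $h$ be analytic near the closure of a ball $D$, with $\omega=\nabla h$ a diffeomorphism. Let $C_\gamma$ be the set of $I\in D$ at distance at least $\gamma$ from the boundary such that $|k\cdot\omega(I)|\ge\gamma|k|^{-n}$ for all $k\in\ZZ^n\setminus\{0\}$. Fix $\gamma>0$. If $H$ is close to $h$ in $C^\infty$, there is a smooth embedding $\Xi_H$ that takes each torus $\TT^n\times\{I\}$, $I\in C_\gamma$, to an invariant torus of $H$ with a quasi-periodic flow of frequency $\omega(I)$. It tends to the identity in $C^\infty$ as $H\to h$.

Up to measure zero, these tori belong to $\cK(H)$. Indeed, the images under $\Xi_H$ of all the tori are graphs of $1$-forms on $\TT^n$ depending smoothly on $I$, and for $I\in C_\gamma$ these forms are closed. The closed parts of the forms, given by the Hodge decomposition, define a generating function of a symplectic map close to the identity. In the new coordinates, the invariant tori are levels of the actions. The mean of $H$ over the new angles is $C^2$-close to $h$, and it coincides with $H$ on these tori. Letting $\gamma\downarrow0$, we conclude that for a non-degenerate integrable $H_0$,
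\begin{equation}\label{meas}
m(\cK(H))\to1\quad\text{as }H\to H_0\text{ in }C^\infty .
\end{equation}

\begin{thm}\label{near}
Let $H_0$ be simple and non-degenerate integrable, let $\Gamma$ be its graph, and let $H_j\to H_0$ in $C^\infty$.
\begin{enumerate}
\item[(1)] Let $n\ge3$, and let the $H_j$ belong to the residual set of Hamiltonians that are stable in $C^\infty$. Then there are $\epsilon_j^0>0$ such that the averaging principle on $\Gamma$ holds for the processes $X^j_t$ whenever $0<\epsilon_j\le\epsilon_j^0$.
\item[(2)] If $n=2$, then {\rm(A2)} fails for every choice of $H_j\to H_0$ and $\epsilon_j\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We apply Lemma \ref{conv} with $\cV=\cR(H_0)$. Let $f_j\in\cI(H_j)$ converge weakly to $f$. By Theorem \ref{KAM} and \eqref{meas},
\[
\|df_j\wedge dH_j\|_{L^1}\le C\,m(M\setminus\cK(H_j))^{1/2}\|f_j\|_W\to0 .
\]
So $f\in\cR(H_0)$, which is condition (i).

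Simple functions are stable under smooth changes of coordinates in the source and the target \cite{Ma}. That is, for large $j$ there are diffeomorphisms $\Theta_j$ of $M$ and $\psi_j$ of $\RR$, tending to the identity in $C^\infty$, such that $H_j=\psi_j\circ H_0\circ\Theta_j$. If $v\in\cR(H_0)$, then $v\circ\Theta_j\in\cI(H_j)$ and $v\circ\Theta_j\to v$ in $W$. This is condition (ii).

The argument of Corollary \ref{crit}, applied to $\varphi\circ{\bf Y}\circ\Theta_j$, shows that the processes ${\bf Y}(\Theta_j(X^j_t))$ are tight. Their uniform distance from ${\bf Y}(X^j_t)$ tends to zero.

(2) Take a small chart of $H_0$ in which $h$ and $\rho=\omega_2/\omega_1$ are coordinates on the action space. Let $f=F(h,\rho)\ne0$, where $F$ is smooth and has small support. Then $f$ is not a function of ${\bf Y}$.

Let $E_\gamma$ be the set of $\rho$ such that $|\rho-p/q|\ge\gamma q^{-3}$ for all integers $p$ and $q\ge1$. For large $j$, the levels of $\rho_j=\rho\circ\Xi_{H_j}^{-1}$ with values in $E_\gamma$ consist of invariant tori of $H_j$, away from the boundary of the chart. Let $\Lambda_\gamma(\rho)=\int_0^\rho1_{E_\gamma}$. By the chain rule, $D_{H_j}\Lambda_\gamma(\rho_j)=0$ almost everywhere there. Hence
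\[
f_j=F(H_j,\Lambda_\gamma(\rho_j))\in\cI(H_j),
\]
where $f_j$ is extended by zero outside the chart. If $\gamma=\gamma_j\to0$ slowly enough, then $f_j\to f$ in $W$.

Put $g=f-\hat f$. If (A2) held, then $u_j=R^j_\lambda g$ would tend to zero weakly in $L^2$, and hence weakly in $W$. Equation \eqref{res} with $v=f_j$ would give $\langle g,f\rangle=0$. But $\langle g,f\rangle=\|g\|^2_{L^2}>0$.
\end{proof}

This result can be read as follows. For $H_0$ itself, the limiting motion has $n$ slow variables. If $n=2$, the invariant tori divide the energy levels, and both variables survive a small smooth perturbation. If $n\ge3$, the noise brings the trajectory to resonances, and the dynamics carries it along them in a time that is negligible in the scale $1/\epsilon$. Only the point of the graph is remembered.

Once the motion is reduced to the graph, its long-time behavior can be computed explicitly.

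\begin{cor}\label{stat}
Let $H$ be simple with $\cI(H)=\cR(H)$, as is the case for a generic $H\in C^2(M)$, and let $\Gamma$ be a tree. Let $U$ be a continuous function on $\Gamma$ with $U'=-2B_i/A_i$ on the $i$-th edge. As $\epsilon\downarrow0$, the stationary density of $X^\epsilon_t$ converges in $L^2$ to $\mathrm{const}\cdot e^{-U\circ{\bf Y}}$.
\end{cor}

\begin{proof}
The stationary density $\pi^\epsilon$ satisfies $\cE(v,\pi^\epsilon)=\epsilon^{-1}\langle D_Hv,\pi^\epsilon\rangle$ for all $v\in W$. The choice $v=\pi^\epsilon$ gives $\|d\pi^\epsilon\|_{L^2}\le C\|\pi^\epsilon\|_{L^2}$. Since $\|\pi^\epsilon\|_{L^1}=1$, Nash's inequality shows that $\pi^\epsilon$ is bounded in $W$. Any limit point belongs to $\cI(H)$, so it has the form $\psi\circ{\bf Y}$, and $\cE(v,\psi\circ{\bf Y})=0$ for $v\in\cR(H)$. On a tree, the derivative of a test function can be any smooth function with compact support in an edge. So \eqref{form} gives $\frac12A_i\psi'=B_i\psi$. Continuity at the interior vertices and the normalization determine $\psi$.
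\end{proof}

If $a$ is replaced by $\kappa a$, then $U$ becomes $U/\kappa$, and $Y_t$ is a reversible diffusion on the tree with this potential. So when first $\epsilon\downarrow0$ and then $\kappa\downarrow0$, the barriers between the wells are increments of $U$. They are one-dimensional integrals, just as in Section 2 of \cite{F} for one degree of freedom.

Finally, we point out what has not been proved. For a fixed generic $H\in C^\infty(M)$, we obtain the exact averaging principle on the graph only when $\cK(H)\cup\mathcal P(H)$ has full measure. Theorem \ref{KAM} says nothing about first integrals on the rest of the phase space. The proofs also give no lower bound for the numbers $\epsilon_j^0$.

\end{document}
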